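\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\dist}{\operatorname{dist}}
\begin{document}

\title{Convergence to equilibrium for collisionless kinetic equations in a thermally insulated vessel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study free transport in a bounded $C^2$ domain of $\R^d$, $d\ge2$, whose wall reflects diffusely and is thermally insulated. The wall temperature is an unknown, coupled to the gas by a local energy balance with heat capacity $c\ge0$, so the boundary condition is nonlinear. For initial data of arbitrary size (with no vacuum at the wall if $c=0$) we prove that there is a unique global solution and that it converges, at the rate $O(t^{-d})$, to the Maxwellian determined by its mass and energy. We also compute the term of order $t^{-d}$. The proof rests on a bound for the boundary fluxes which is sublinear in the maximal wall temperature, and on the invertibility of a linearized boundary equation on the punctured imaginary axis. Some questions left open are listed at the end.
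\end{abstract}

\section{Introduction}

The subject of this paper is the return to equilibrium of a collisionless gas in a vessel which exchanges no heat with its surroundings. The wall is the only source of relaxation for such a gas. When its temperature is \emph{prescribed}, the equation is linear and the theory is well developed. Convergence in $L^1$ was proved in \cite{AN}, and the rate $t^{-d}$ was observed numerically in \cite{TAG}. Algebraic rates were then obtained in balls \cite{AG,KLT,Kuo}, in slab geometry \cite{MKS} and in general domains \cite{B1,B2,BF,JK,LMK}. For instance, \cite{BF} gives the bound $O(t^{-d}\log^2t)$ for bounded data in a $C^2$ domain. In all these works the wall acts as a heat bath, so the energy is not conserved and the final temperature is imposed from outside.

In an \emph{insulated} vessel, the temperature of each point of the wall is determined by the energy which the gas brings to it. The case of zero heat capacity is the adiabatic wall used in computations of rarefied flows, see e.g.\ \cite{ZYLW}; a different model of adiabatic surface is studied in \cite{MRS}. The problem is now nonlinear, and the positive semigroups and Markov processes of the linear theory are not available. Our aim is to decide whether this closed system thermalizes from arbitrarily large data, and how fast.

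Let $\Omega\subset\R^d$, $d\ge2$, be a bounded connected open set with $C^2$ boundary $\Gamma$ and outward unit normal $n$. We put
\[
m=\frac{d+1}2,\qquad M_\theta(v)=(2\pi)^{-\frac{d-1}2}\theta^{-m}e^{-|v|^2/2\theta},
\]
so that
\[
\int_{v\cdot n>0}M_\theta\,v\cdot n\,dv=1,\qquad \int_{v\cdot n>0}|v|^2M_\theta\,v\cdot n\,dv=2m\theta .
\]
The density $f(t,x,v)$ and the wall temperature $\theta(t,x)$ satisfy
\begin{align}
&\partial_tf+v\cdot\nabla_xf=0,\qquad f(0)=f_0 &&(x\in\Omega),\label{free}\\
&f=jM_\theta &&(x\in\Gamma,\ v\cdot n<0),\label{bc}\\
&c\,\partial_t\theta=q-j\theta &&(x\in\Gamma),\label{wall}
\end{align}
where
\begin{equation}\label{flux}
j=\int_{v\cdot n>0}f\,v\cdot n\,dv,\qquad q=\frac1{2m}\int_{v\cdot n>0}|v|^2f\,v\cdot n\,dv .
\end{equation}
The net energy flux into the wall is $m(q-j\theta)$, and $mc\ge0$ is the heat capacity per unit area. If $c>0$ we prescribe $\theta(0)=\theta_0$. If $c=0$ then (\ref{wall}) says that $\theta=q/j$. The data are Borel functions, and we assume:

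\medskip
\noindent\textbf{(A1)} $0\le f_0(x,v)\le C_0(1+|v|)^{-\gamma}$ for some $C_0>0$ and $\gamma>d+3$, and $\int f_0>0$.

\noindent\textbf{(A2)} If $c>0$, then $\theta_0>0$ and $\theta_0$, $1/\theta_0$ are bounded. If $c=0$, then there is $a>0$ such that $f_0(x,v)\ge a$ whenever $\dist(x,\Gamma)+|v|<a$.
\medskip

Let $\tau_\pm(x,v)=\inf\{s>0;\ x\pm sv\notin\Omega\}$. Equations (\ref{free})(\ref{bc}) are solved along characteristics:
\begin{equation}\label{char}
f(t,x,v)=\begin{cases}f_0(x-tv,v)&(\tau_->t),\\ \big(jM_\theta(v)\big)(t-\tau_-,\,x-\tau_-v)&(\tau_-<t).\end{cases}
\end{equation}
A \emph{solution} on $(0,T^*)$ is a pair of Borel functions $j\ge0$, $\theta>0$ such that $j,\theta,1/\theta$ are bounded on $(0,T)\times\Gamma$ for all $T<T^*$, and such that (\ref{wall})(\ref{flux}) hold with $f$ given by (\ref{char}). For $c>0$, (\ref{wall}) is meant in integrated form.

The mass and the total energy are
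\[
\cM=\int f_0\,dx\,dv,\qquad \cE=\frac12\int|v|^2f_0\,dx\,dv+mc\int_\Gamma\theta_0\,dx .
\]
The equilibrium having this mass and energy is
\[
f_\infty=j_\infty M_{\theta_\infty},\qquad \theta_\infty=\frac{\cE}{\frac d2\cM+mc|\Gamma|},\qquad j_\infty=\frac{\cM}{|\Omega|}\sqrt{\frac{\theta_\infty}{2\pi}} .
\]
Finally, we define
\[
\lambda=\frac{d\cM}{d\cM+2mc|\Gamma|}\in(0,1],\qquad
\eta(t)=\frac1\cM\int_{\{\tau_+>t\}}(f_0-f_\infty)\,dx\,dv .
\]
Thus $\lambda$ is the share of the gas in the total heat capacity, and $\eta(t)=O(t^{-d})$ is the relative excess of particles which have not yet met the wall. Our result is:

\medskip
\noindent\textbf{MAIN THEOREM} \emph{Let $c\ge0$ and let (A1)(A2) hold. Then (\ref{free})--(\ref{flux}) has a unique global solution, and}
\begin{equation}\label{rate}
\sup_{x\in\Omega}\int(1+|v|^2)\,|f(t,x,v)-f_\infty(v)|\,dv+\sup_{x\in\Gamma}|\theta(t,x)-\theta_\infty|\le \frac C{(1+t)^{d}} .
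\end{equation}
\emph{Moreover, as $t\to+\infty$ and uniformly on $\Gamma$,}
\begin{equation}\label{asym}
\frac{\theta}{\theta_\infty}=1+\lambda\eta(t)+o(t^{-d}),\qquad
\frac{j}{j_\infty}=1-\Big(1-\frac\lambda2\Big)\eta(t)+o(t^{-d}),
\end{equation}
\emph{and}
\begin{equation}\label{asymL1}
\|f(t)-f_\infty\|_{L^1}=\int_{\{\tau_+>t\}}|f_0-f_\infty|\,dx\,dv+b_\lambda\cM\,|\eta(t)|+o(t^{-d}),
\end{equation}
\emph{where $b_\lambda=(2\pi)^{-d/2}\int|1-\frac\lambda2(|v|^2-d)|\,e^{-|v|^2/2}dv$.}
\medskip

There is no smallness, symmetry or convexity assumption, and vacuum is allowed if $c>0$. The rate $t^{-d}$ cannot be improved, see Corollary \ref{sharp}. We know of no earlier result on the global solvability or the time asymptotics of (\ref{free})--(\ref{flux}), even close to equilibrium. The lower bound in (A2) plays the same role as the lower bound on the data in the uniqueness theory of the BGK equation \cite{PP}.

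Let us describe the construction. The main difficulty is that $\theta$ has no a priori pointwise bound. A hot spot of the wall emits fast particles, and those which arrive first create a hotter spot elsewhere. Besides, a temperature which varies in time makes particles emitted at different times arrive together. The proof is organized around two statements.

The first one is that, as long as $1/R\le\theta\le R$ with $R\ge2$,
\[
j\le C(\log R)^{d-2},\qquad q\le C(\log R)^{d-1}R^{1-\frac1{2d}},
\]
where $C$ does not depend on time (Theorem \ref{upper}). The power of $R$ is \emph{less than one}. Since $\theta$ is driven by $q/j$, a lower bound on the fluxes (Theorem \ref{lower}) then bounds $R$.

The second one is that the linearized boundary operator has norm less than one on $i\R\setminus\{0\}$ (Theorem \ref{axis}). It follows that a bounded solution of the linearized problem on the whole time axis is constant. A rescaling argument turns this fact into (\ref{rate})--(\ref{asymL1}), with no logarithmic loss.

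Several tools come from the linear theory. Chains of mutually visible boundary points are used in \cite{Evans,CPSV,BF}. The entropy inequality is a variant of that of \cite{DG}, and entropy is combined with compactness in \cite{AN}. Inverting the boundary equation on the punctured imaginary axis by means of a strict triangle inequality, with an inverse which is smooth in the frequency, is a technique of \cite{MKS}; see also \cite{LMK}. We prove what we need of these tools.

The plan is as follows. Section \ref{S2} introduces two boundary operators, and Section \ref{S3} gives local existence and the balance laws. Upper and lower estimates of the fluxes are proved in Sections \ref{S4} and \ref{S5}. Convergence without a rate is shown in Section \ref{S6}. Section \ref{S7} deals with the linearized problem, and the proof of the Main Theorem is completed in Section \ref{S8}. The letter $C$ denotes constants which may depend on $\Omega$, $c$ and the data, but not on time.

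\section{On the geometry and the boundary operators}\label{S2}

Let $L$ be the diameter of $\Omega$. For $x,y\in\Gamma$ we always write $\ell=|x-y|$. We write $x\sim y$ if $x\ne y$, the open segment $(x,y)$ lies in $\Omega$, and it is transversal to $\Gamma$ at both ends. This relation is symmetric and defines an open subset of $\Gamma\times\Gamma$. Put
\[
k(x,y)=\frac{|n(x)\cdot(x-y)|\,|n(y)\cdot(x-y)|}{\omega\,\ell^{d+1}}\,1_{\{x\sim y\}},\qquad
\omega=\int_{S^{d-1}}(\sigma\cdot n)_+\,d\sigma .
\]
Fix $x\in\Gamma$. The map $y\mapsto\sigma=(x-y)/\ell$ has Jacobian $|n(y)\cdot(x-y)|\ell^{-d}$, and its critical values form a null set by Sard's theorem. It therefore maps $\{y;\ y\sim x\}$ injectively onto almost all of the hemisphere $\{\sigma\cdot n(x)>0\}$, and
\begin{equation}\label{cv}
\sigma\cdot n(x)\,d\sigma=\omega\,k(x,y)\,dy,\qquad \int_\Gamma k(x,y)\,dy=1 .
\end{equation}
Since $\Gamma$ is $C^2$ we have $k\le C\ell^{3-d}$. Hence, uniformly in $x$ and $\delta\in(0,1]$,
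\begin{equation}\label{kest}
\int_{\{\ell<\delta\}}\frac k\ell\,dy\le C\delta,\qquad \frac k\ell\le C\delta^{2-d}\ \ (\ell\ge\delta),\qquad \int_\Gamma\frac k\ell\,dy\le C .
\end{equation}
We fix $\ell_0>0$ such that $\int_{\{\ell\ge\ell_0\}}k(x,y)\,dy\ge\frac12$ for all $x$.

\begin{lemma}\label{geom}
(i) The map $\Gamma\ni x\mapsto k(x,\cdot)\in L^1(\Gamma)$ is continuous.

(ii) Any two points of $\Gamma$ are joined by a finite chain $y_0\sim y_1\sim\dots\sim y_i$.
\end{lemma}

\begin{proof}
(i) The kernel is continuous on the open set where it is positive. By (\ref{cv}) and dominated convergence,
\[
\|k(x,\cdot)-k(x',\cdot)\|_{L^1}=2\int_\Gamma\big(k(x,y)-k(x',y)\big)_+dy\to0\qquad(x'\to x).
\]

(ii) By (\ref{cv}), every point is related to some other point. The classes of the equivalence relation generated by $\sim$ are therefore open. Suppose that $\Gamma_1$ is a class and that $\Gamma_2=\Gamma\setminus\Gamma_1$ is not empty. Both sets are compact, so $\dist(\cdot,\Gamma_1)-\dist(\cdot,\Gamma_2)$ takes both signs in $\Omega$. It vanishes at some point, since $\Omega$ is connected. The largest open ball in $\Omega$ with this centre is tangent to $\Gamma$ at some $x\in\Gamma_1$ and some $y\in\Gamma_2$. Then $x\sim y$, a contradiction.
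\end{proof}

For a function $F(s,y,r)$ on $\R\times\Gamma\times(0,\infty)$ we define
\begin{align}
\cK F(t,x)&=\int_\Gamma k(x,y)\int_0^\infty F(t-\ell/r,y,r)\,dr\,dy\notag\\
&=\int_{-\infty}^t\int_\Gamma\frac{k(x,y)}\ell\,\big[r^2F(s,y,r)\big]_{r=\ell/(t-s)}\,dy\,ds,\label{K}\\
\cB F(t)&=\int_{-\infty}^t\int_\Gamma\int_\Gamma k(x,y)\int_0^{\ell/(t-s)}F(s,y,r)\,dr\,dx\,dy\,ds.\notag
\end{align}
If $F$ is the rate of emission of particles with speed $r$, then $\cK F$ is the flux which they produce on the wall and $\cB F$ is their mass in flight. More precisely, let $F=\omega r^dh$ and $h^\sharp(t,x,v)=h(t-\tau_-,x-\tau_-v,|v|)$. Then
\begin{equation}\label{KB}
\cK F(t,x)=\int_{v\cdot n>0}h^\sharp\,v\cdot n\,dv,\qquad \cB F(t)=\int_{\Omega\times\R^d}h^\sharp\,dx\,dv .
\end{equation}
The first identity is (\ref{cv}) in polar coordinates. For the second one, write $x=y+(t-s)v$ with $y\in\Gamma$, which has Jacobian $|v\cdot n(y)|$, and apply (\ref{cv}) at $y$.

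\begin{lemma}\label{compact}
Let $w(r)=r^d(1+r)^{-d-3}$.

(i) If $|F(s,y,r)|\le\nu(s)w(r)$, then
\[
|\cK F(t,x)|+|\cB F(t)|\le C\int_{-\infty}^t(1+t-s)^{-d-1}\nu(s)\,ds .
\]

(ii) The functions $\cK F$, where $F$ is $C^1$ in $r$ and $|F|+r|\partial_rF|\le w$, are uniformly bounded and uniformly equicontinuous on $\R\times\Gamma$.
\end{lemma}

\begin{proof}
(i) For $r\le L/\tau$, both $r^2w(r)$ and $\int_0^rw$ are at most $C(1+\tau)^{-d-1}$. Now use (\ref{cv}) and (\ref{kest}).

(ii) Write $\cK F(t,x)=\int k(x,y)I(t,y,\ell)\,dy$, where
\[
I(t,y,\ell)=\int_\R\Psi(s,y,t-s,\ell)\,ds,\qquad \Psi(s,y,\tau,\ell)=\ell\tau^{-2}F(s,y,\ell/\tau)1_{\{\tau>0\}} .
\]
The function $\Psi$ is continuous at $\tau=0$, and
\[
|\Psi|\le\ell\tau^{-2}w(\ell/\tau),\quad|\partial_\tau\Psi|\le2\ell\tau^{-3}w(\ell/\tau),\quad|\partial_\ell\Psi|\le\tau^{-2}w(\ell/\tau).
\]
Hence $|I|\le C$ and $|\partial_tI|+|\partial_\ell I|\le C/\ell$. For $|x-x'|<\delta/2$ we split the integral at $\ell=\delta$ and get
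\[
|\cK F(t,x)-\cK F(t',x')|\le C\Big(\|k(x,\cdot)-k(x',\cdot)\|_{L^1}+\delta+\frac{|t-t'|+|x-x'|}\delta\Big).
\]
Lemma \ref{geom} (i) concludes the proof.
\end{proof}

\section{On local existence and balance laws}\label{S3}

The function $p_\theta(r)=\omega r^dM_\theta(r)$ is a probability density on $(0,\infty)$. We write $p=p_1$, so that $p_\theta(r)=\theta^{-1/2}p(r/\sqrt\theta)$. Put
\[
P(s,y,r)=j(s,y)\,p_{\theta(s,y)}(r)\quad(s>0),\qquad P=0\quad(s\le0).
\]
By (\ref{char}) and (\ref{KB}), the equations (\ref{flux}) are equivalent to
\begin{equation}\label{volt}
j=j^0+\cK P,\qquad q=q^0+\frac1{2m}\cK(r^2P),
\end{equation}
where $j^0,q^0$ are the parts of the integrals (\ref{flux}) over $\{\tau_->t\}$. They depend only on $f_0$. In the same way, for $\varphi\ge0$,
\begin{equation}\label{bulk}
\int\varphi(|v|)f(t)\,dx\,dv=\int_{\{\tau_+>t\}}\varphi(|v|)f_0\,dx\,dv+\cB(\varphi P)(t).
\end{equation}
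Since $\tau_\pm>t$ implies $|v|\le L/t$, (A1) gives
\begin{equation}\label{j0}
j^0+q^0\le C(1+t)^{-d-1}.
\end{equation}
There is $b>0$ such that $x-sv\in\Omega$ whenever $x\in\Gamma$, $v\cdot n(x)\ge|v|/2$ and $0<s|v|\le b$. If $c=0$, we integrate over such $v$ with $(1+t)|v|<\min(a,b)$ and obtain from (A2)
\begin{equation}\label{j0low}
\min(j^0,q^0)\ge C^{-1}(1+t)^{-d-3}\qquad(c=0).
\end{equation}

\begin{proposition}\label{local}
There is a unique maximal solution, defined on an interval $(0,T^*)$. If $T^*<\infty$, then $j+\theta+1/\theta$ is unbounded on $(0,T^*)\times\Gamma$.
\end{proposition}

\begin{proof}
The map $(j,\theta)\mapsto r^2(1+r^2)\,jp_\theta(r)$ is locally bounded and locally Lipschitz on $[0,\infty)\times(0,\infty)$, uniformly in $r$. By (\ref{K}) and (\ref{kest}), the integral terms of (\ref{volt}) on a time interval of length $T$ thus have size and Lipschitz constant $O(T)$ in the supremum norm, as long as $(j,\theta)$ stays in a compact set.

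If $c>0$, we take $(j,q,\theta)$ as unknown and add the equation $\theta=\theta_0+c^{-1}\int_0^t(q-j\theta)\,ds$. If $c=0$, we take $(j,q)$ as unknown and put $\theta=q/j$. In both cases we work in the closed set $\{j\ge j^0,\ q\ge q^0\}$, which is preserved by (\ref{volt}). By (\ref{j0low}), for $c=0$ the ratio $q/j$ stays in a compact subset of $(0,\infty)$ on bounded parts of this set. The contraction principle gives local existence and uniqueness. If $j,\theta,1/\theta$ are bounded up to a finite time, then the emission before that time adds bounded nonnegative terms to $j^0$ and $q^0$, and the argument can be restarted.
\end{proof}

\begin{proposition}\label{balance}
On $(0,T^*)$ the mass and the total energy are conserved. Moreover
\begin{equation}\label{ui}
\sup_{t<T^*}\int_{\{|v|\le\varepsilon\}}f(t)\,dx\,dv\to0\qquad(\varepsilon\to0),
\end{equation}
\begin{equation}\label{diss}
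\int_0^{T^*}\int_\Gamma\int_{v\cdot n>0}\big(\sqrt f-\sqrt{jM_\theta}\big)^2\,v\cdot n\,dv\,dx\,dt<\infty .
\end{equation}
\end{proposition}

\begin{proof}
On bounded time intervals inside $[0,T^*)$, $f$ is bounded by a multiple of $(1+|v|)^{-\gamma}$. Each of the functions $g=f$, $|v|^2f$, $f\log f$ is constant along characteristics and has integrable fluxes. So
\[
\frac d{dt}\int g\,dx\,dv=-\int_\Gamma\int_{\R^d}g\,v\cdot n\,dv\,dx
\]
in integrated form. The first two choices, with (\ref{bc})(\ref{wall}), give the conservation laws.

Where $j>0$, the function $\log(jM_\theta)+|v|^2/2\theta$ does not depend on $v$. Hence
\[
\int_{v\cdot n>0}(f-jM_\theta)\log(jM_\theta)\,v\cdot n\,dv=-m\,\frac{q-j\theta}\theta=-mc\,\partial_t\log\theta .
\]
Where $j=0$, all fluxes vanish. It follows that $H=\int f\log f-mc\int_\Gamma\log\theta$ satisfies
\[
-\frac{dH}{dt}=\int_\Gamma\int_{v\cdot n>0}\Big(f\log\frac f{jM_\theta}-f+jM_\theta\Big)v\cdot n\,dv\,dx .
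\]
The bracket is at least $(\sqrt f-\sqrt{jM_\theta})^2$. The inequalities $f\log_-f\le|v|^2f+Ce^{-|v|^2/2}$ and $\log\theta\le\theta$, with the conservation of energy, give $H\ge\int f\log_+f-C$. This proves (\ref{diss}) and a uniform bound on $\int f\log_+f$, which implies (\ref{ui}).
\end{proof}

\section{Upper estimates of boundary fluxes}\label{S4}

We first express that the particles in flight have bounded mass and energy.

\begin{lemma}\label{flight}
For $t<T^*$ put $z=z(t,s,y)=\big((t-s)\sqrt{\theta(s,y)}\big)^{-1}$. Then
\[
\int_0^t\int_\Gamma\big(j\theta^{i/2}\big)(s,y)\,\min(1,z)^{d+1+i}\,dy\,ds\le C\qquad(i=1,2).
\]
\end{lemma}

\begin{proof}
By (\ref{bulk}) and the choice of $\ell_0$,
\[
\cM+2\cE\ge\cB(r^iP)(t)\ge\frac12\int_0^t\int_\Gamma j\theta^{i/2}\int_0^{\ell_0z}r^ip(r)\,dr\,dy\,ds .
\]
The inner integral is at least $C^{-1}\min(1,z)^{d+1+i}$.
\end{proof}

\begin{theorem}\label{upper}
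Let $T<T^*$ and suppose that $\vartheta\le\theta\le\Theta$ on $(0,T]\times\Gamma$, with $0<\vartheta\le\frac12$ and $\Theta\ge2$. Put $\Lambda=\log\Theta+\log\min(T+2,1/\vartheta)$. Then
\[
j\le C\Lambda^{d-2},\qquad q\le C\Lambda^{d-1}\Theta^{1-\frac1{2d}}\qquad\text{on }(0,T]\times\Gamma,
\]
where $C$ does not depend on $T,\vartheta,\Theta$.
\end{theorem}

\begin{proof}
Let $J$ and $Q$ be the (finite) suprema of $j$ and $q$ on $(0,T]\times\Gamma$, and let $\delta\in(0,1]$. We use (\ref{K}) in (\ref{volt}) and split the integral in $y$ at $\ell=\delta$. With $\tau=t-s$ we have $r=\ell/\tau$ and $r/\sqrt\theta=\ell z$.

\emph{The part $\ell\ge\delta$.} Since $\ell\le L$,
\begin{align*}
r^2p_\theta(r)&=\sqrt\theta\,(\ell z)^2p(\ell z)\le C\sqrt\theta\,\min(1,z)^{d+2},\\
r^4p_\theta(r)&=\theta^{3/2}(\ell z)^4p(\ell z)\le C\sqrt\Theta\;\theta\min(1,z)^{d+3}.
\end{align*}
By (\ref{kest}) and Lemma \ref{flight}, this part contributes at most $C\delta^{2-d}$ to $j$ and $C\delta^{2-d}\sqrt\Theta$ to $q$.

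\emph{The part $\ell<\delta$.} Here we write
\[
\frac{r^2}\ell p_\theta(r)=\frac1\tau(\ell z)p(\ell z),\qquad\frac{r^4}\ell p_\theta(r)=\frac\theta\tau(\ell z)^3p(\ell z).
\]
Both $\rho\,p(\rho)$ and $\rho^3p(\rho)$ are at most $C\min(\rho,1/\rho)$. So the contributions to $j$ and $q$ are at most $CJI$ and $CJ\Theta I$, where
\[
I=\sup_x\int_{\{\ell<\delta\}}k(x,y)\int_0^T\min\Big(1,\frac{\tau\sqrt\Theta}\ell,\frac\ell{\tau\sqrt\vartheta}\Big)\frac{d\tau}\tau\,dy .
\]
The integral in $\tau$ is at most $2+\frac12\log(\Theta/\vartheta)$. It is also at most
\[
1+\log_+\frac{T\sqrt\Theta}\ell\le1+\log\big((T+2)\sqrt\Theta\big)+\frac1\ell .
\]
As $\Lambda\ge1$, it is bounded by $C\Lambda/\ell$, and (\ref{kest}) gives $I\le C\delta\Lambda$.

Adding (\ref{j0}), we find $C_1\ge1$ such that, for all $\delta\in(0,1]$,
\[
J\le C_1\big(\delta^{2-d}+\delta\Lambda J\big),\qquad Q\le C_1\big(\delta^{2-d}\sqrt\Theta+\delta\Lambda J\Theta\big).
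\]
Take $\delta=(2C_1\Lambda)^{-1}$ in the first inequality, and then $\delta=\Theta^{-1/(2d)}$ in the second one.
\end{proof}

\begin{corollary}\label{global}
$T^*=+\infty$.
\end{corollary}

\begin{proof}
Suppose that $T^*<\infty$, and let $C_*$ denote constants depending also on $T^*$. For $T<T^*$ take $\Theta=\max(2,\sup_{(0,T]\times\Gamma}\theta)$, so that $\Lambda\le C_*\log\Theta$. If $c=0$ then $\theta\le C_*Q$ by (\ref{j0low}). If $c>0$ then $\theta\le\theta_0+c^{-1}T^*Q$. In both cases
\[
\Theta\le C_*(\log\Theta)^{d-1}\Theta^{1-\frac1{2d}} .
\]
Hence $\Theta$, and then $J$, are bounded independently of $T$. Finally $\theta\ge q^0/J$ if $c=0$, and $\theta\ge\theta_0e^{-JT^*/c}$ if $c>0$. This contradicts Proposition \ref{local}.
\end{proof}

\section{Lower estimates of boundary fluxes}\label{S5}

We show first that little mass is emitted at extreme temperatures.

\begin{lemma}\label{extreme}
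For every $T>0$,
\[
\sup_{t\ge0}\int_t^{t+T}\int_\Gamma j\,1_{\{\theta\notin[1/R,R]\}}\,dy\,ds\to0\qquad(R\to\infty).
\]
\end{lemma}

\begin{proof}
Let $R^{-1/2}\le\ell_0/T$. We apply (\ref{bulk}) at time $t+T$ with $\varphi=1_{\{r\le R^{-1/2}\}}$ and get
\[
\int_{\{|v|\le R^{-1/2}\}}f(t+T)\,dx\,dv\ge\frac12\Big(\int_0^1p\Big)\int_t^{t+T}\int_\Gamma j\,1_{\{\theta<1/R\}}\,dy\,ds .
\]
The left side tends to $0$ uniformly in $t$ by (\ref{ui}).

Next, we apply Lemma \ref{flight} with $i=2$ at a time $t'$ and integrate over $t'\in(t,t+T+1)$. If $s\in(t,t+T)$ and $\theta(s,y)\ge1$, then $z(t',s,y)\ge1$ for $t'$ in the subinterval $(s,s+\theta^{-1/2})$. Hence
\[
\int_t^{t+T}\int_\Gamma j\sqrt\theta\,1_{\{\theta\ge1\}}\,dy\,ds\le C(T+1),
\]
and the set $\{\theta>R\}$ contributes at most $C(T+1)R^{-1/2}$.
\end{proof}

\begin{theorem}\label{lower}
There are $T_1,a_1>0$ such that $j\ge a_1$ and $q\ge a_1$ on $[T_1,\infty)\times\Gamma$.
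\end{theorem}

\begin{proof}
\emph{Step 1.} Let $\mathcal T\subset[0,\infty)$ be nonempty. Call an open set $U\subset\Gamma$ \emph{charged} if, for some $T$,
\begin{equation}\label{charged}
\inf_{t\in\mathcal T}\int_t^{t+T}\int_Uj\,dy\,ds>0 .
\end{equation}
Call $x\in\Gamma$ \emph{reached} if there are a neighbourhood $U'$ of $x$ and a time $S$ such that, for every $S'>S$,
\[
\inf\big\{\min(j,q)(t+t',x');\ t\in\mathcal T,\ t'\in[S,S'],\ x'\in U'\big\}>0 .
\]
Every open neighbourhood of a reached point is charged.

Conversely, let $U$ be charged and let $U'$ be an open set such that $k\ge\kappa$ and $\ell\ge\kappa$ on $U'\times U$, with $\kappa>0$. We claim that the points of $U'$ are reached. By Lemma \ref{extreme}, there is $R$ such that (\ref{charged}) remains true when the integral is restricted to $\{1/R\le\theta\le R\}$. We keep only these $(s,y)$ in (\ref{K})(\ref{volt}), evaluated at $(t+t',x')$ with $t'\in[T+1,S']$ and $x'\in U'$. Then $r$ lies in $[\kappa/S',L]$, where $p_\theta(r)$ is bounded below. The claim follows, with $S=T+1$.

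In particular, if $y$ is reached and $x\sim y$, then $x$ is reached. By Lemma \ref{geom} (ii), all points are reached as soon as one of them is.

\emph{Step 2.} A particle with speed greater than $L/T_0$ meets the wall within time $T_0$. By (\ref{ui}) we can therefore choose $T_0$ such that
\[
\int_t^{t+T_0}\int_\Gamma j\,dy\,ds\ge\frac\cM2\qquad(t\ge0).
\]
Cover $\Gamma$ by open sets $U_1,\dots,U_{i_0}$ such that $k$ and $\ell$ are bounded below by a positive constant on $U_i'\times U_i$, for some nonempty open sets $U_i'$. The sets
\[
\mathcal T_i=\Big\{t\ge0;\ \int_t^{t+T_0}\int_{U_i}j\,dy\,ds\ge\frac{\cM}{2i_0}\Big\}
\]
cover $[0,\infty)$. For each nonempty $\mathcal T_i$, Step 1 shows that all points of $\Gamma$ are reached. Since $\Gamma$ is compact, for $T_1$ large enough $\min(j,q)(t+T_1,x)$ is bounded below on each $\mathcal T_i\times\Gamma$.
\end{proof}

\begin{corollary}\label{uniform}
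The functions $j,q,\theta,1/\theta$ are bounded on $(0,\infty)\times\Gamma$. In particular $f\le C(1+|v|)^{-\gamma}$.
\end{corollary}

\begin{proof}
If $c>0$ and $t\ge T_1$, then at each point of $\Gamma$
\begin{equation}\label{duh}
\theta(t)=\theta(T_1)\,e^{-\frac1c\int_{T_1}^tj}+\int_{T_1}^t\frac{j(s)}c\,e^{-\frac1c\int_s^tj}\;\frac{q(s)}{j(s)}\,ds .
\end{equation}
So $\theta(t)$ is a convex combination of $\theta(T_1)$ and of values of $q/j$. If $c=0$ then $\theta=q/j$.

Let $T>T_1$ and $R=\sup_{(0,T]\times\Gamma}(\theta+1/\theta)\ge2$. Theorem \ref{upper} with $\Theta=1/\vartheta=R$ and Theorem \ref{lower} bound $q/j$ and $j/q$ on $[T_1,T]\times\Gamma$. Since $\theta$ and $1/\theta$ are bounded up to time $T_1$, we get
\[
R\le C+C(\log R)^{d-1}R^{1-\frac1{2d}} .
\]
Hence $R$ is bounded independently of $T$. So are $j$ and $q$, by Theorem \ref{upper}.
\end{proof}

\section{On convergence to equilibrium}\label{S6}

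\begin{theorem}\label{conv}
As $t\to+\infty$, $j(t,\cdot)\to j_\infty$ and $\theta(t,\cdot)\to\theta_\infty$ uniformly on $\Gamma$.
\end{theorem}

\begin{proof}
Let $t_n\to\infty$. By Corollary \ref{uniform}, Lemma \ref{compact} (ii) applies to fixed multiples of $P$ and $r^2P$. By (\ref{volt}) and (\ref{j0}), a subsequence of $(j,q)(t_n+\cdot,\cdot)$ converges locally uniformly on $\R\times\Gamma$ to a continuous pair $(\bar j,\bar q)$, with $\bar j\ge a_1$. Then $\theta(t_n+\cdot,\cdot)$ converges locally uniformly to a continuous function $\bar\theta$. Indeed $\bar\theta=\bar q/\bar j$ if $c=0$, while for $c>0$ formula (\ref{duh}) gives
\[
\bar\theta(t)=\frac1c\int_{-\infty}^t\bar q(s)\,e^{-\frac1c\int_s^t\bar j}\,ds .
\]

Put $\bar P=\bar jp_{\bar\theta}$. By (\ref{cv}), the inner double integral in (\ref{diss}) is at least
\[
\int_\Gamma\int_\Gamma k(x,y)\int_{\ell/t}^\infty\Big(\sqrt{P(t-\ell/r,y,r)}-\sqrt{P(t,x,r)}\Big)^2dr\,dy\,dx .
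\]
Fatou's lemma and continuity show that $\bar P(t-\ell/r,y,r)=\bar P(t,x,r)$ for all $t\in\R$, $r>0$ and $x\sim y$. In terms of the bounded continuous functions $\alpha=\log(\bar j\bar\theta^{-m})$ and $\beta=1/(2\bar\theta)$, this reads
\[
\beta(t,x)-\beta(t-\tau,y)=\frac{\tau^2}{\ell^2}\big(\alpha(t,x)-\alpha(t-\tau,y)\big)\qquad(\tau>0,\ x\sim y).
\]
Letting $\tau\to0$ and using Lemma \ref{geom} (ii), we see that $\beta$ does not depend on $x$. A fixed pair $x\sim y$ then gives $|\beta(t)-\beta(t-\tau)|\le C\tau^2$, so $\beta$ is constant. Hence $\alpha(t,x)=\alpha(t-\tau,y)$ for all $\tau>0$ and $x\sim y$, and $\alpha$ is constant too.

Thus $\bar j$ and $\bar\theta$ are constants. By (\ref{char}), $f(t_n)\to\bar jM_{\bar\theta}$ almost everywhere. The bound of Corollary \ref{uniform} allows us to pass to the limit in the conservation laws:
\[
\bar j\,|\Omega|\sqrt{2\pi/\bar\theta}=\cM,\qquad\Big(\frac d2\cM+mc|\Gamma|\Big)\bar\theta=\cE .
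\]
So $(\bar j,\bar\theta)=(j_\infty,\theta_\infty)$, whatever the sequence $(t_n)$.
\end{proof}

\section{The linearized boundary operator on the imaginary axis}\label{S7}

From now on we assume that
\[
j_\infty=\theta_\infty=1 .
\]
This is no restriction. Indeed, with $s_0=\sqrt{\theta_\infty}$ and $c_0=j_\infty s_0^{-d-1}$, the substitution
\[
f=c_0\tilde f(s_0t,x,v/s_0),\qquad\theta=s_0^2\,\tilde\theta(s_0t,x),\qquad c=c_0s_0^d\,\tilde c
\]
preserves the equations, the assumptions and the assertions of the Main Theorem.

Put $\xi(r)=r^2/2-m$, so that $\partial_\theta p_\theta=\xi p$ at $\theta=1$. Under $p(r)dr$, the variable $r^2/2$ has the Gamma law with parameter $m$. Hence the components of
\[
\phi(r)=\big(1,\ \xi(r)/\sqrt m\big)^{T}
\]
are orthonormal in $L^2(p\,dr)$. Let $\varrho_c(t)=c^{-1}e^{-t/c}1_{\{t>0\}}$ for $c>0$, and $\varrho_0=\delta_0$. The linearization of (\ref{wall})(\ref{volt}) on the whole time axis is
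\begin{equation}\label{lin}
\bar u_1=\cK\bar W,\qquad\bar u_2=\frac1m\,\varrho_c*\cK(\xi\bar W),\qquad\bar W=(\bar u_1+\xi\bar u_2)\,p,
\end{equation}
where $*$ is the convolution in time.

Let $X=L^\infty(\Gamma;\mathbb C^2)$, where $\mathbb C^2$ has the Euclidean norm. For $\tau>0$ and $\zeta\in X$ put
\[
\big(g(\tau)\zeta\big)(x)=\int_\Gamma\frac{k(x,y)}\ell\,\big[r^2p\,\phi\phi^T\big]_{r=\ell/\tau}\,\zeta(y)\,dy,
\]
and let $g=0$ for $\tau\le0$. The function $g$ is norm continuous on $(0,\infty)$, and $\|g(\tau)\|\le C(1+\tau)^{-d-2}$ by (\ref{kest}). With
\[
G=\operatorname{diag}(\delta_0,\varrho_c)*g,\qquad Z=(\bar u_1,\sqrt m\,\bar u_2)^T,
\]
the system (\ref{lin}) becomes $Z=G*Z$. Since $d\ge2$, we have $\int(1+\tau)^2\|G(\tau)\|\,d\tau<\infty$. So the Laplace transform of $G$ on the imaginary axis,
\[
G_{i\sigma}=\int_0^\infty e^{-i\sigma\tau}G(\tau)\,d\tau,
\]
is a $C^2$ function of $\sigma\in\R$ with values in $\mathcal L(X)$.

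\begin{theorem}\label{axis}
We have $\|G_{i\sigma}\|<1$ for $\sigma\ne0$. Consequently $\sigma\mapsto(1-G_{i\sigma})^{-1}$ is of class $C^2$ on $\R\setminus\{0\}$.
\end{theorem}

\begin{proof}
The change of variable $r=\ell/\tau$ gives
\[
(G_{i\sigma}\zeta)(x)=\operatorname{diag}\Big(1,\frac1{1+ic\sigma}\Big)\int_\Gamma k(x,y)A(\sigma\ell)\zeta(y)\,dy,
\]
where $A$ is the continuous matrix function
\[
A(\rho)=\int_0^\infty e^{-i\rho/r}\phi\phi^Tp\,dr .
\]
For $\zeta\in\mathbb C^2$, the function $e^{-i\rho/r}\phi^T\zeta$ has norm $|\zeta|$ in $L^2(p\,dr)$. Its orthogonal projection on the span of $1$ and $r^2$ has norm $|A(\rho)\zeta|$. So $\|A(\rho)\|\le1$, and equality forces $e^{-i\rho/r}$ to be a rational function of $r$. This is impossible for $\rho\ne0$, because this function is bounded and has no limit as $r\to0$. By the choice of $\ell_0$,
\[
\|G_{i\sigma}\|\le\frac12+\frac12\max_{\ell_0\le\ell\le L}\|A(\sigma\ell)\|<1\qquad(\sigma\neq0).\qedhere
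\]
\end{proof}

\begin{corollary}\label{liouville}
Every bounded continuous real solution of (\ref{lin}) on $\R\times\Gamma$ is constant.
\end{corollary}

\begin{proof}
We use the classical argument behind Wiener's tauberian theorem. Let $\psi$ be a Schwartz function with $\widehat\psi\in C_c^\infty(\R\setminus\{0\})$. The function $\widehat\psi(\sigma)(1-G_{i\sigma})^{-1}$ is $C^2$ and compactly supported. It is therefore the Fourier transform of an operator function $\Psi$ with $\|\Psi(t)\|\le C_\psi(1+t^2)^{-1}$. Taking Fourier transforms shows that $\Psi-\Psi*G=\psi\,\mathrm{Id}$. Hence
\[
\psi*Z=\Psi*(Z-G*Z)=0 .
\]
So the Fourier transform of each $Z(\cdot,x)$ is supported in $\{0\}$. Being bounded, $Z$ does not depend on $t$.

Since $A(0)$ is the identity, $Z(x)=\int k(x,y)Z(y)\,dy$. If a component of $Z$ is maximal at $x$, it is then maximal at every $y\sim x$. By Lemma \ref{geom} (ii) it is constant.
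\end{proof}

\section{Rates of convergence to equilibrium}\label{S8}

Put
\[
u=(u_1,u_2)=(j-1,\theta-1),\qquad N(t)=\sup_\Gamma|u(t,\cdot)|,\qquad W=(P-p)1_{\{s>0\}} .
\]
The function $N$ is bounded and tends to $0$, by Corollary \ref{uniform} and Theorem \ref{conv}. The equilibrium is the solution with data $f_\infty$ and $\theta_0=1$, and it has mass $\cM$ and energy $\cE$. We subtract its equations from (\ref{wall}), (\ref{volt}) and the conservation laws, written by means of (\ref{bulk}). For $t\ge1$ this gives
\begin{gather}
u_1=\cK W+O(t^{-d-1}),\qquad q-j=\frac1m\cK(\xi W)+O(t^{-d-1}),\label{p1}\\
c\,\partial_tu_2+ju_2=q-j,\label{p2}\\
\cB W(t)=-\cM\eta(t),\qquad\frac12\cB(r^2W)(t)+mc\int_\Gamma u_2(t)\,dx=O(t^{-d-2}).\label{p3}
\end{gather}
As $(j,\theta)$ stays in a compact subset of $[0,\infty)\times(0,\infty)$, Taylor's formula gives, for $s>0$,
\begin{equation}\label{p4}
|W-(u_1+\xi u_2)p|\le C|u|^2,\qquad|F|+r|\partial_rF|\le C|u|\,w(r)\quad(F=W,\ r^2W).
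\end{equation}

\begin{lemma}\label{rescale}
Let $t_n\to\infty$ and $\varepsilon_n\ge t_n^{-d}$. Suppose that $\eta(t_n)/\varepsilon_n\to\bar\eta$ and that
\begin{equation}\label{dom}
N(t)\le C\varepsilon_n\max\Big(1,\frac{1+t_n}{1+t}\Big)^d\qquad\text{for all }t>0\text{ and all }n.
\end{equation}
Then $u(t_n,\cdot)/\varepsilon_n\to\bar\eta\,(\frac\lambda2-1,\lambda)$ uniformly on $\Gamma$, and $\cB|W|(t_n)/\varepsilon_n\to b_\lambda\cM|\bar\eta|$.
\end{lemma}

\begin{proof}
It suffices to prove the claim along a subsequence. Write $W=W_n'+W_n''$, where $W_n'=W1_{\{s>t_n/2\}}$.

By (\ref{dom}) and (\ref{p4}), $W_n''$ and $r^2W_n''$ are bounded by $C\varepsilon_nt_n^d(1+s)^{-d}w(r)$ on $0<s\le t_n/2$. The function $(1+s)^{-d}$ is integrable because $d\ge2$. By Lemma \ref{compact} (i), the contributions of $W''_n$ to (\ref{p1}), (\ref{p3}) and $\cB|W|$ are $O(\varepsilon_n/t_n)$ for $t\ge3t_n/4$. The remainders in (\ref{p1})(\ref{p3}) obey the same bound.

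For $s>t_n/2$ we have $N(s)\le C\varepsilon_n$. So Lemma \ref{compact} (ii) applies to fixed multiples of $W_n'/\varepsilon_n$ and $\xi W_n'/\varepsilon_n$. Thus $u_1/\varepsilon_n$ and $(q-j)/\varepsilon_n$ are uniformly bounded for $t\ge3t_n/4$ and, along a subsequence,
\[
\varepsilon_n^{-1}u_1(t_n+\cdot,\cdot)\to\bar u_1,\qquad\varepsilon_n^{-1}(q-j)(t_n+\cdot,\cdot)\to h
\]
locally uniformly on $\R\times\Gamma$, with bounded continuous limits. We solve (\ref{p2}) by division if $c=0$, and by variation of constants from the time $3t_n/4$ if $c>0$. Since $j\to1$ uniformly, we obtain
\[
\varepsilon_n^{-1}u_2(t_n+\cdot,\cdot)\to\bar u_2=\varrho_c*h
\]
locally uniformly.

By (\ref{p4}) and $N\to0$, the functions $\varepsilon_n^{-1}W_n'(t_n+s,y,r)$ converge pointwise to $\bar W=(\bar u_1+\xi\bar u_2)p$. They are dominated by $Cw(r)$, and so are their products with $r^2$. We can therefore pass to the limit in (\ref{p1}) and (\ref{p3}). The limit of (\ref{p1}) shows that $\bar u$ solves (\ref{lin}), so $\bar u$ is constant by Corollary \ref{liouville}. By (\ref{KB}), we then have $\cB(\varphi\bar W)=\int\varphi\,(\bar u_1+\xi\bar u_2)f_\infty\,dx\,dv$. The limit of (\ref{p3}) at $t=t_n$ is thus
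\[
\cM\Big(\bar u_1-\frac{\bar u_2}2\Big)=-\cM\bar\eta,\qquad\frac d2\cM\Big(\bar u_1+\frac{\bar u_2}2\Big)+mc|\Gamma|\,\bar u_2=0 .
\]
Hence $\bar u_2=\lambda\bar\eta$ and $\bar u_1=(\frac\lambda2-1)\bar\eta$. Finally
\[
\bar u_1+\xi\bar u_2=-\bar\eta\Big(1-\frac\lambda2(r^2-d)\Big),
\]
and dominated convergence gives $\cB|W|(t_n)/\varepsilon_n\to\cB|\bar W|=b_\lambda\cM|\bar\eta|$.
\end{proof}

\begin{theorem}\label{decay}
We have $N(t)\le C(1+t)^{-d}$.
\end{theorem}

\begin{proof}
The numbers $\mu_n=\sup_{t>0}\min(1+t,n)^dN(t)$ are finite and nondecreasing. We must show that they are bounded. Suppose that $\mu_n\to\infty$, and choose $t_n$ such that
\[
\min(1+t_n,n)^dN(t_n)\ge\mu_n/2 .
\]
Put $\varepsilon_n=N(t_n)$. Since $N$ is bounded, we have $t_n\to\infty$ and $t_n^d\varepsilon_n\to\infty$. In particular $\eta(t_n)/\varepsilon_n\to0$. Moreover
\[
N(t)\le2\varepsilon_n\Big(\frac{\min(1+t_n,n)}{\min(1+t,n)}\Big)^d\le2\varepsilon_n\max\Big(1,\frac{1+t_n}{1+t}\Big)^d .
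\]
Lemma \ref{rescale} gives $N(t_n)/\varepsilon_n\to0$, which is absurd.
\end{proof}

We can now conclude.

\begin{proof}[Proof of the Main Theorem]
Existence and uniqueness follow from Proposition \ref{local} and Corollary \ref{global}.

The bound on $\theta$ in (\ref{rate}) is Theorem \ref{decay}. The bound on $f$ follows from Corollary \ref{uniform} for $t\le1$. Let $t\ge1$ and $x\in\Omega$. If $\tau_-(x,v)\le t/2$, then (\ref{char}) and Theorem \ref{decay} give $|f-f_\infty|\le Ct^{-d}e^{-|v|^2/C}$. The other velocities satisfy $|v|\le2L/t$, and $f$ is bounded. This proves (\ref{rate}).

By Theorem \ref{decay}, (\ref{dom}) holds with $\varepsilon_n=t_n^{-d}$ for any sequence $t_n\to\infty$. Any such sequence has a subsequence along which $t_n^d\eta(t_n)$ converges. Lemma \ref{rescale} therefore gives (\ref{asym}). It also gives (\ref{asymL1}), since by (\ref{char}) and (\ref{KB})
\[
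\|f(t)-f_\infty\|_{L^1}=\int_{\{\tau_+>t\}}|f_0-f_\infty|\,dx\,dv+\cB|W|(t).\qedhere
\]
\end{proof}

\begin{corollary}\label{sharp}
Suppose in addition that $f_0(x,\cdot)$ is continuous at $v=0$ for almost every $x$. Let $V(x)>0$ be the volume of $\{x'\in\Omega;\ [x,x']\subset\Omega\}$, and put
\[
\eta_*=\frac1\cM\int_\Omega V(x)\big(f_0(x,0)-f_\infty(0)\big)dx .
\]
Then $t^d(\theta(t,\cdot)-\theta_\infty)\to\lambda\theta_\infty\eta_*$ uniformly on $\Gamma$, and
\[
t^d\,\|f(t)-f_\infty\|_{L^1}\to\int_\Omega V(x)\,|f_0(x,0)-f_\infty(0)|\,dx+b_\lambda\cM|\eta_*| .
\]
The last limit is positive unless $f_0(\cdot,0)=f_\infty(0)$ almost everywhere.
\end{corollary}

\begin{proof}
We have $\tau_+(x,v)>t$ if and only if $[x,x+tv]\subset\Omega$. Substitute $v=(x'-x)/t$ in the integrals over $\{\tau_+>t\}$ and use dominated convergence.
\end{proof}

\begin{remark}
The leading term has a simple meaning. At time $t$, an excess mass $\cM\eta(t)$ is still held by very slow particles, which carry almost no energy. The rest of the system is in equilibrium with the full energy $\cE$ and the mass $\cM(1-\eta(t))$. Its temperature is $\theta_\infty(1+\lambda\eta(t))$ to first order.
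\end{remark}

\begin{remark}
The following questions are not settled here.

(i) For $c=0$, the lower bound in (A2) is used only in Proposition \ref{local} and Corollary \ref{global}. We do not know whether the adiabatic problem is well posed when there is vacuum at the wall.

(ii) The constant in (\ref{rate}) is obtained by compactness and is not explicit.

(iii) The reflection is purely diffuse. A specular part may focus the emitted particles, and the proof of Theorem \ref{upper} does not apply to it.

(iv) If parts of the wall are kept at different temperatures and the rest is insulated, the entropy $H$ need not decrease. We do not know whether all solutions then converge to a steady state.
\end{remark}

\end{document}
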